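# A short proof of Scheider's theorems on the de Rham logarithm sheaves and the elliptic polylogarithm

Claude

*Autonomous unpublished manuscript*

## Introduction

Polylogarithm classes are specified by a residue condition, but their arithmetic applications require formulas. This note gives short proofs of the basic formulas in the de Rham realization. We first recall how they were found.

### Elliptic polylogarithm

Beilinson and Levin [Be-Le] attached to a family of elliptic curves a tower of logarithm sheaves $\mathcal L_n$ and a polylogarithm class with coefficients in this tower. We use its $D$-variant $\mathrm{pol}_D$, which has poles along the $D$-torsion (cf. [Ki]). For a single curve, Bannai, Kobayashi and Tsuji [Ba-Ko-Ts] expressed the de Rham polylogarithm through Kronecker's theta function.

### Families: the approach of [Sch]

Scheider's thesis has two principal results.

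**(A)** The logarithm sheaves of an abelian scheme are the infinitesimal restrictions of the Poincaré bundle with connection ([Sch], Thm. 2.3.1, Cor. 2.3.2, Prop. 2.4.4).

**(B)** On the universal elliptic curve, the analytification of $\mathrm{pol}_D$ is represented by an explicit $1$-form built from Kronecker's Jacobi form ([Sch], Thm. 3.8.3).

His proof of (A) passes through the Fourier–Mukai transform for $n=1$ and through the biextension structure for higher $n$. For (B) he computes automorphy matrices and the absolute connection. He then checks modularity of the form by hand and deduces closedness from the mixed heat equation. Finally, he characterizes the analytified class using regularity and Deligne's comparison theorems.

### Later proofs

Sprang [Sp] shortened the proof of (A) for elliptic curves, using the Fourier–Mukai transform and the universal property of $\mathcal L_n$. Kings and Sprang give a brief treatment in all dimensions ([Ki-Sp], Thm. 2.15), in which the higher levels come from the comultiplication of the Poincaré bundle.

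Sprang also strengthened (B) by constructing algebraic representatives for every family. This relies on (A), on a canonical section of the Poincaré bundle, on a procedure for lifting relative forms, and again on the heat equation. Related absolute forms occur in the elliptic KZB connection [Le-Ra], [Fo-Ma].

### Outline of the work

We prove (A) and (B) without using any result of [Sch]. We obtain (B) for every family and as an equality in algebraic de Rham cohomology over $\mathbb Q$. The specialization formula of [Sch] is then a short corollary. We do not reprove Sprang's expression of the forms through his section of the Poincaré bundle.

Several ingredients are known.

- The module structure of $\mathcal L_n$ over the symmetric algebra goes back to [Be-Le].
- Our tangent computation in 2.1 is of the same kind as the last step of Scheider's proof and the case $n=1$ in [Ki-Sp].
- Recognizing Kronecker's function by its poles is classical. The vanishing behind this is used for the Poincaré bundle in [Ba-Ko], and for its completion in [Ki-Sp].

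What we add are the two arguments described next.

## Overview

Sections 0 and 1 fix notation and recall the definitions.

In Section 2 we prove (A) by starting from the logarithm sheaf instead of the Poincaré bundle. The sheaf $\mathcal L_n$ is itself a family of line bundles with connection, so it has a classifying map to the universal vectorial extension. The differential of this map is the identity. This settles all $n$ at once, with no Fourier–Mukai transform, biextension, comultiplication or universal property of $\mathcal L_n$.

In Section 3 we prove (B). The form in question is
$$\Big(s\,dz-\frac1{2\pi i}\,\partial_ws\;d\tau\Big)\frac{e^n}{n!},\qquad s=D^2J(z,-w,\tau)-D\,J(Dz,-w/D,\tau).$$
We check only its periodicity in $z$ and its residues. A Fourier expansion shows that every holomorphic form with values in $\mathcal L_{n+2}$ maps to zero in $\mathcal L_n$. Applying this twice shows that our form is algebraic and closed, so it represents $\mathrm{pol}_D$ by definition.

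This argument needs no heat equation, modular transformation law, Gauss–Manin formula or regularity theorem. It is also independent of (A), which serves only to match our frame $e$ with Scheider's.

## 0 Preliminaries and notation

Throughout, $S$ is a connected, smooth, separated scheme of finite type over $\mathbb Q$, and $\pi:X\to S$ is an abelian scheme with zero section $\epsilon$. Put $\mathcal H=H^1_{\mathrm{dR}}(X/S)^\vee$, with the dual Gauss–Manin connection, and $\mathcal H_X=\pi^*\mathcal H$. All connections are integrable. They are *absolute*, meaning relative to $\mathbb Q$, unless another base is named.

We use three standard inputs.

### 0.1 The universal vectorial extension

For an $S$-scheme $T$, consider line bundles on $X\times_ST$ that are fibrewise algebraically equivalent to zero, equipped with a $T$-connection and a rigidification along $\epsilon$. They have no nontrivial automorphisms, because $\pi_*\mathcal O_X=\mathcal O_S$ holds after any base change. They are classified by a smooth $S$-group scheme $Y^\natural$ whose group law is the tensor product ([Maz-Mes], Ch. I). The universal object is the Poincaré bundle $\mathcal P$.

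The canonical isomorphism $\mathrm{Lie}(Y^\natural/S)\simeq H^1_{\mathrm{dR}}(X/S)$ (ibid., §4) is defined over affine $S$ as follows. A tangent vector is such a bundle on $X[\delta]$, $\delta^2=0$, which is trivial modulo $\delta$. On an affine cover choose generators $m_i$ reducing to $1$, and write
$$m_j=(1+\delta a_{ij})\,m_i,\qquad \nabla m_i=\delta\,\nu_i\otimes m_i.\tag{0.1.1}$$
The tangent vector is sent to the class of the Čech cocycle $(a_{ij},\nu_i)$.

### 0.2 Analytification

Analytification of coherent sheaves is exact, and a section vanishes if its analytification does. Since $\pi$ is proper, every coherent $\mathcal F$ on $X$ satisfies
$$(\pi_*\mathcal F)^{an}=\pi^{an}_*\mathcal F^{an}\tag{0.2.1}$$
([SGA1], XII, 1.3.1 and 4.2). Likewise, on a complex fibre of $\pi$, the de Rham cohomology of a bundle with connection is the cohomology of its local system.

### 0.3 The Jacobi form

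Let $\sigma,\zeta,\wp$ be the Weierstrass functions of $\mathbb Z\tau+\mathbb Z$, for $\tau$ in the upper half plane $\mathbb H$. We often omit $\tau$ from the notation. Put
$$\eta_1=\zeta(z)-\zeta(z+1),\qquad \vartheta(z)=\exp(\eta_1z^2/2)\,\sigma(z).$$
The function $\vartheta$ is holomorphic in $(z,\tau)$. It has simple zeros on the lattice and no other zeros, and
$$\vartheta'(0)=1,\qquad\vartheta(z+1)=-\vartheta(z),\qquad\vartheta(z+\tau)=-\exp(-\pi i\tau-2\pi iz)\,\vartheta(z).$$
Hence the symmetric function
$$J(z,w)=\frac{\vartheta(z+w)}{\vartheta(z)\vartheta(w)}$$
satisfies
$$J(z+1,w)=J(z,w),\qquad J(z+\tau,w)=\exp(-2\pi iw)J(z,w),\qquad \mathrm{Res}_{z=0}J=1.\tag{0.3.1}$$

## 1 The formalism of the logarithm sheaves

We recall the definitions, following [Be-Le] and [Sp], §§2–3, and prove the few properties that we need.

### 1.1 The definition and the module structure

Consider extensions of bundles with connection
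$$0\to\mathcal H_X\to\mathcal M\to\mathcal O_X\to0,$$
together with a horizontal section $\mathbf 1$ of $\epsilon^*\mathcal M$ lifting $1$. The boundary map in relative de Rham cohomology gives an element
$$\partial(1)\in H^1_{\mathrm{dR}}(X/S)\otimes\mathcal H=\underline{\mathrm{End}}(\mathcal H).$$
By the Leray spectral sequence, this element classifies such pairs up to unique isomorphism, and every horizontal endomorphism occurs ([Sp], 2.2).

The *first logarithm sheaf* $(\mathcal L_1,\mathbf 1)$ is the pair with $\partial(1)=\mathrm{id}$. One sets $\mathcal L_n=\mathrm{Sym}^n\mathcal L_1$.

For a local lift $\ell\in\mathcal L_1$ of $1$, write $\ell^{[n]}=\ell^n/n!$. Locally $\mathrm{Sym}\,\mathcal L_1=(\mathrm{Sym}\,\mathcal H_X)[\ell]$, and the transition map $\mathcal L_n\to\mathcal L_{n-1}$ is $\partial/\partial\ell$. This derivation extends the projection $\mathcal L_1\to\mathcal O_X$, so it is horizontal and independent of $\ell$.

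Let $h\in\mathcal H$ act on $\mathcal L_n$ by $h\,\partial/\partial\ell$, and put
$$\mathcal R_n=\mathrm{Sym}\,\mathcal H\big/\mathrm{Sym}^{>n}\mathcal H.$$

**Lemma 1.1.1.** *This horizontal action makes $\mathcal L_n$ an invertible $\pi^*\mathcal R_n$-module with local generator $\ell^{[n]}$. For $u\in\mathcal H_X$,*
$$(\ell+u)^{[n]}=\exp(u)\cdot\ell^{[n]},\qquad\nabla\ell^{[n]}=(\nabla\ell)\cdot\ell^{[n]},\tag{1.1.1}$$
*where $\nabla\ell$ is a $1$-form with values in $\mathcal H_X$.*

*Proof.* The operators commute, and $h_1\cdots h_k$ sends $\ell^{[n]}$ to $h_1\cdots h_k\,\ell^{[n-k]}$, or to zero if $k>n$. This gives the first claim. The two formulas are the binomial theorem and the Leibniz rule. ∎

Let $X_b=\mathbb C^g/\Lambda$ be a complex fibre. For $\lambda\in\Lambda$, let $[\lambda]\in\mathcal H_b$ denote integration over the corresponding loop. Let $e_0$ be the horizontal section of $\mathcal L_1$ on $\mathbb C^g$ with $e_0(0)=\mathbf 1$.

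**Lemma 1.1.2.** *We have $e_0(z+\lambda)=e_0(z)-[\lambda]$.*

*Proof.* Choose a $C^\infty$ lift $\ell$ of $1$ on $X_b$. The form $\nabla\ell$ represents $\partial(1)=\mathrm{id}$, so its period over $\lambda$ is $[\lambda]$. The function $\ell-e_0:\mathbb C^g\to\mathcal H_b$ is a primitive of $\nabla\ell$, and $\ell$ is periodic. ∎

### 1.2 The splitting along torsion sections

Multiplication $[M]:X\to X$ by an integer $M\ge1$ acts as $M$ on $H^1_{\mathrm{dR}}(X/S)$. Thus $[M]^*\mathcal L_1$ has boundary $M\cdot\mathrm{id}$. By the classification above there is a unique horizontal isomorphism
$$\iota_M:\mathcal L_1\to[M]^*\mathcal L_1$$
that is multiplication by $M$ on $\mathcal H_X$, is the identity on $\mathcal O_X$, and preserves $\mathbf 1$.

On $X[M]$ the target is the pullback of $\epsilon^*\mathcal L_1$. So $\iota_M^{-1}(\mathbf 1)$ is a horizontal lift of $1$ in $\mathcal L_1|_{X[M]}$. We denote it again by $\mathbf 1$.

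### 1.3 The $D$-variant of the polylogarithm

Let $X=E$ be an elliptic curve, let $D>1$, and put $U_D=E-E[D]$. We have the residue map
$$\mathrm{Res}:H^1_{\mathrm{dR}}(U_D/\mathbb Q,\mathcal L_n)\to H^0(E[D],\mathcal L_n|_{E[D]}).$$
Suppose a closed form is locally $\frac{dt}t\otimes v$ plus a regular form, with $t$ an equation of $E[D]$. Then its class has residue $v|_{E[D]}$.

Let $c$ be the function on $E[D]$ that equals $D^2-1$ on the zero section and $-1$ elsewhere. Put
$$\rho_n=c\,\mathbf 1^{[n]}.$$
This is a horizontal section of $\mathcal L_n|_{E[D]}$.

**Definition 1.3.1.** $\mathrm{pol}_D=(\mathrm{pol}^n_D)_n$ is the element of $\varprojlim_nH^1_{\mathrm{dR}}(U_D/\mathbb Q,\mathcal L_n)$ with residues $(\rho_n)_n$.

Existence will follow again from Theorem 3.3.1. Uniqueness is due to Beilinson and Levin, and we recall the reason for completeness.

**Remark 1.3.2.** By the localization sequence, the kernel of $\mathrm{Res}$ is $H^1_{\mathrm{dR}}(E/\mathbb Q,\mathcal L_n)$. By the Leray spectral sequence, its limit vanishes if the transition maps kill $H^i_{\mathrm{dR}}(E/S,\mathcal L_n)$ for $i=0,1$. The relative cohomology sheaves carry connections, so they are locally free and commute with base change. We may therefore pass to a complex fibre.

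There Lemma 1.1.2 and (1.1.1) show that two generators of $\Lambda$ act by $1+T_1$ and $1+T_2$, where $\mathcal R_n=\mathbb C[T_1,T_2]/(T_1,T_2)^{n+1}$. The cohomology is that of the graded Koszul complex $\mathcal R_n\to\mathcal R_n^2\to\mathcal R_n$ of $T_1,T_2$. For the polynomial ring this complex is exact in the first two places. Hence $H^0$ and $H^1$ are represented by homogeneous polynomials of degree $n$, and these vanish in $\mathcal R_{n-1}$.

## 2 The logarithm sheaves as restrictions of the Poincaré bundle

In this section $X$ has any relative dimension. We view $\mathcal L_n$ as a point of $Y^\natural$ and identify that point.

Let $\mathcal I$ be the ideal of the zero section of $Y^\natural$, so that $\mathcal I/\mathcal I^2=\mathcal H$ by 0.1. Let $Y^\natural_n$ be the subscheme defined by $\mathcal I^{n+1}$.

### 2.1 The classifying map

Put $V_n=\mathrm{Spec}_S\,\mathcal R_n$. By Lemma 1.1.1, $\mathcal L_n$ is a line bundle on $X\times_SV_n$. Its $S$-connection is $\mathcal R_n$-linear, hence a $V_n$-connection, and $\mathbf 1^{[n]}$ is a rigidification. Over the zero section of $V_n$ these data are trivial. They are therefore classified by a morphism $V_n\to Y^\natural$ preserving zero sections, which factors through
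$$\kappa_n:V_n\to Y^\natural_n.$$

**Proposition 2.1.1.** *The morphism $\kappa_n$ is an isomorphism. For $n\ge1$ it induces the identity of $\mathcal H$ on the conormal sheaves of the zero sections.*

*Proof.* We may assume that $n\ge1$ and that $S$ is affine. On an affine cover of $X$ choose lifts $\ell_i\in\mathcal L_1$ of $1$, and put
$$u_{ij}=\ell_j-\ell_i,\qquad\omega_i=\nabla\ell_i,$$
using the $S$-connection. The cocycle $(u_{ij},\omega_i)$ represents $\partial(1)=\mathrm{id}\in H^1_{\mathrm{dR}}(X/S)\otimes\mathcal H$. By (1.1.1),
$$\ell_j^{[n]}=\exp(u_{ij})\cdot\ell_i^{[n]},\qquad\nabla\ell_i^{[n]}=\omega_i\cdot\ell_i^{[n]}.$$

An element $v\in\mathcal H^\vee=H^1_{\mathrm{dR}}(X/S)$ defines the tangent vector $h\mapsto\delta\,v(h)$ of $V_n$. Pulling $\mathcal L_n$ back along it gives (0.1.1) with cocycle $(v(u_{ij}),v(\omega_i))$. The class of this cocycle is $(1\otimes v)(\mathrm{id})=v$. So the differential of $\kappa_n$ is the identity.

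Since $Y^\natural/S$ is smooth, $\mathcal I^k/\mathcal I^{k+1}=\mathrm{Sym}^k\mathcal H$. Thus $\kappa_n^*:\mathcal O_{Y^\natural}/\mathcal I^{n+1}\to\mathcal R_n$ is the identity on the associated graded rings, and is bijective. ∎

### 2.2 The main result

Let $\mathcal P_n$ be the restriction of $\mathcal P$ to $X\times_SY^\natural_n$, regarded as an $\mathcal O_X$-module with $S$-connection. The rigidification gives a section $1$ of $\epsilon^*\mathcal P_n$. Since $\mathcal P_0=\mathcal O_X$ and $\mathcal I/\mathcal I^2=\mathcal H$, there is an exact sequence
$$0\to\mathcal H_X\to\mathcal P_1\to\mathcal O_X\to0.\tag{2.2.1}$$

**Theorem 2.2.1.**

*(i) There are $S$-horizontal isomorphisms $\mathcal P_n\simeq\mathcal L_n$ that send $1$ to $\mathbf 1^{[n]}$ and commute with the transition maps.*

*(ii) For $n=1$ this is an isomorphism of extensions. In particular, the boundary map of (2.2.1) sends $1$ to $\mathrm{id}_{\mathcal H}$.*

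*(iii) The $S$-connection of $\mathcal P_1$ extends uniquely to an absolute connection for which (2.2.1) and the section $1$ are horizontal. With this connection, $(\mathcal P_1,1)$ is the first logarithm sheaf.*

*Proof.* (i) By the definition of $\kappa_n$, there is a unique isomorphism $(\mathrm{id}\times\kappa_n)^*\mathcal P\simeq\mathcal L_n$ of rigidified line bundles with connection. Now apply Proposition 2.1.1. The transition map identifies $\mathcal L_n|_{X\times V_{n-1}}$ with $\mathcal L_{n-1}$, so compatibility follows from uniqueness.

(ii) By Proposition 2.1.1 the isomorphism is linear over $\mathcal O_S\oplus\mathcal H$. Modulo $\mathcal H$ it is an automorphism of the rigidified bundle $\mathcal O_X$, hence the identity. In both extensions the injection sends $h$ to $h\cdot\ell$, for any lift $\ell$ of $1$. So the isomorphism is also the identity on $\mathcal H_X$.

(iii) For existence, transport the connection of $\mathcal L_1$. Two such connections agree relative to $S$, on $\mathcal H_X$ and on $\mathcal O_X$. Their difference is therefore a global section of $\pi^*(\Omega^1_S\otimes\mathcal H)$. This section comes from $S$ because $\pi_*\mathcal O_X=\mathcal O_S$. It vanishes along $\epsilon$ because $1$ is horizontal for both connections. Hence it is zero. ∎

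**Remark 2.2.2.** Two further assertions of [Sch], Prop. 2.4.4, follow quickly.

(i) *The isomorphisms in part (i) are unique.* Suppose an $S$-horizontal endomorphism of $\mathcal L_n$ kills $\mathbf 1^{[n]}$. On each complex fibre it kills $e_0^{[n]}$, and so by Lemma 1.1.2 it kills all $\exp([\lambda])\cdot\mathbf 1^{[n]}$. These span the fibre at the origin, because $\Lambda$ is Zariski dense in $\mathcal H_b$. Hence the endomorphism is zero.

(ii) *The identification $\kappa_n$ is the one given by the group law.* The horizontal symmetrization map $\mathcal L_n\to\mathcal L_1^{\otimes n}$, $\ell^{[n]}\mapsto\ell^{\otimes n}$, identifies $\mathcal L_1^{\otimes n}$ with the pullback of $\mathcal L_n$ under addition $V_1^n\to V_n$. Hence the maps $\kappa$ carry this addition to the $n$-fold product $(Y_1^\natural)^n\to Y_n^\natural$.

## 3 The explicit description of the polylogarithm

Now let $X=E$ be any elliptic curve over $S$. After choosing a frame we prove a vanishing lemma and compute the residues of the Kronecker form. The main theorem follows from these two facts.

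### 3.1 A frame and a vanishing result

A *uniformization* consists of a simply connected complex manifold $B$, a local isomorphism $B\to S^{an}$, and a presentation of the pulled-back family as
$$E_B=(\mathbb C\times B)/(\mathbb Z\tau+\mathbb Z),$$
with $\tau:B\to\mathbb H$ holomorphic. Uniformizations cover $S^{an}$.

On $B$, the loops $\alpha=[1]$ and $\beta=[\tau]$ form a basis of $\mathcal H$. Let $e_0$ be the horizontal section of $\mathcal L_1$ on $\mathbb C\times B$ that equals $\mathbf 1$ along $z=0$. Define
$$w=\frac{\beta-\tau\alpha}{2\pi i}\in\mathcal H,\qquad e=e_0+z\alpha\in\mathcal L_1.$$
Then $\mathcal R_n=\mathcal O_B[w,\alpha]/(w,\alpha)^{n+1}$, and $e^{[n]}$ generates $\mathcal L_n$ on $\mathbb C\times B$.

Lemma 1.1.2 gives $e(z+1)=e(z)$ and $e(z+\tau)=e(z)-2\pi iw$. By (1.1.1), the sections of $\mathcal L_n$ on $E_B$ are therefore the products $\varphi\cdot e^{[n]}$, where $\varphi$ is $\mathcal R_n$-valued and
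$$\varphi(z+1)=\varphi(z),\qquad\varphi(z+\tau)=\exp(2\pi iw)\,\varphi(z).\tag{3.1.1}$$

**Lemma 3.1.1.** *Along the torsion section $z=x\tau+y$, with $x,y\in\frac1M\mathbb Z$, we have*
$$\mathbf 1^{[n]}=\exp(2\pi ixw)\cdot e^{[n]}.$$

*Proof.* The map $\iota_M$ sends $e_0(z)$ to $e_0(Mz)$, since it is horizontal and does so at $z=0$. At $z=x\tau+y$ it therefore sends $e_0(z)+x\beta+y\alpha$ to
$$e_0(Mz)+[Mz]=e_0(0).$$
Hence $\mathbf 1=e_0+x\beta+y\alpha=e+2\pi ixw$. Now apply (1.1.1). ∎

**Lemma 3.1.2.** *A holomorphic $k$-form on $E_B$ with values in $\mathcal L_{n+2}$ has image zero in $\mathcal L_n$. The same holds over any open subset of $B$.*

*Proof.* We first show that a holomorphic section $\varphi\cdot e^{[n+1]}$ of $\mathcal L_{n+1}$ has image zero in $\mathcal L_n$. On a fibre, expand $\varphi=\sum_{m\in\mathbb Z}a_m\exp(2\pi imz)$ with $a_m\in\mathcal R_{n+1}$. By (3.1.1),
$$\big(\exp(2\pi im\tau)-\exp(2\pi iw)\big)\,a_m=0.$$
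For $m\neq0$ the first factor is a unit, so $a_m=0$. For $m=0$ it is $w$ times a unit, so $a_0$ is homogeneous of degree $n+1$. Hence $\varphi$ vanishes in $\mathcal R_n$.

In local coordinates $b$ on $B$, write the given form as
$$\sum_I dz\wedge db_I\otimes\varphi_I+\sum_K db_K\otimes\psi_K.$$
Lattice translations change $dz$ only by a multiple of $d\tau$. So the $\varphi_I$ are sections on $E_B$, and they vanish in $\mathcal L_{n+1}$. At that level the $\psi_K$ are then sections on $E_B$, and they vanish in $\mathcal L_n$. ∎

### 3.2 The Kronecker form

The two poles at $w=0$ cancel in
$$s=D^2J(z,-w)-D\,J(Dz,-w/D)=\sum_{k\ge0}s^D_k(z,\tau)\,w^k.$$
In the power series $s$ and $\partial_ws$, substitute the section $w$ of 3.1 for the variable $w$, and set
$$\begin{aligned}p_n&=\Big(s\,dz-\frac1{2\pi i}\,\partial_ws\;d\tau\Big)\cdot e^{[n]}\\&=\sum_{k=0}^n\Big(s^D_k\,dz-\frac{k+1}{2\pi i}\,s^D_{k+1}\,d\tau\Big)\otimes\frac{e^{n-k}w^k}{(n-k)!}.\end{aligned}\tag{3.2.1}$$
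These forms are compatible with the transition maps.

**Lemma 3.2.1.** *The form $p_n$ descends to $E_B$. It is holomorphic off $E_B[D]$ and has logarithmic poles there, with residue $\rho_n$.*

*Proof.* By (0.3.1), $s$ satisfies (3.1.1). Thus $p_n$ is invariant under $z\mapsto z+1$. Under $z\mapsto z+\tau$ it becomes
$$\Big(s\,(dz+d\tau)-\frac1{2\pi i}(\partial_ws+2\pi i\,s)\,d\tau\Big)\cdot e^{[n]}=p_n.$$

The coefficients of $s$ can have poles only along the divisors $t=0$, where $t=z-x\tau-y$ and $x,y\in\frac1D\mathbb Z$. Near such a divisor, (0.3.1) gives, coefficient by coefficient in $w$,
$$s=\frac{c\,\exp(2\pi ixw)}t+\text{holomorphic},$$
with $c$ as in 1.3. Since $dt=dz-x\,d\tau$, it follows that
$$p_n=\frac{dt}t\otimes c\,\exp(2\pi ixw)\cdot e^{[n]}+\text{holomorphic}.$$
By Lemma 3.1.1 the residue is $\rho_n$. ∎

### 3.3 The main result

**Theorem 3.3.1.** *There is a compatible system of closed algebraic forms*
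$$\theta_n\in\Gamma\big(E,\ \Omega^1_{E/\mathbb Q}(\log E[D])\otimes\mathcal L_n\big)$$
*whose pullback to every uniformization is $(p_n)_n$. For all $n\ge0$,*
$$\mathrm{pol}^n_D=[\theta_n]\quad\text{in }H^1_{\mathrm{dR}}(U_D/\mathbb Q,\mathcal L_n).$$

*Proof.* **Step 1** (Algebraicity). Consider the residue map of coherent $\mathcal O_S$-modules
$$\pi_*\big(\Omega^1_{E/\mathbb Q}(\log E[D])\otimes\mathcal L_{n+2}\big)\to\pi_*\big(\mathcal L_{n+2}|_{E[D]}\big).$$
By Lemma 3.2.1 and (0.2.1), the image of $\rho_{n+2}$ in the cokernel has zero analytification. So this image is zero. Over each affine open subset of $S$ we can therefore choose an algebraic logarithmic form $\widetilde\theta$ with residue $\rho_{n+2}$. Let $\theta_n$ be its image at level $n$.

On any uniformization, $\widetilde\theta-p_{n+2}$ has residue zero and is thus holomorphic. Lemma 3.1.2 gives $\theta_n=p_n$. An algebraic form is determined by its analytification. Hence the $\theta_n$ are independent of the choices, glue over $S$, and are compatible in $n$.

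**Step 2** (Closedness). Near $E[D]=\{t=0\}$, write $\theta_{n+2}=\frac{dt}t\otimes v+\text{regular}$. The restriction $v|_{E[D]}=\rho_{n+2}$ is horizontal, so $\nabla v$ vanishes modulo $t$ and $dt$. Therefore
$$\nabla\theta_{n+2}=-\frac{dt}t\wedge\nabla v+\text{regular}$$
has no pole. Lemma 3.1.2 gives $\nabla\theta_n=0$.

**Step 3** (Conclusion). The classes $[\theta_n]$ form a compatible system with residues $(\rho_n)_n$. By Definition 1.3.1 this system is $\mathrm{pol}_D$. ∎

From now on let $S$ be the modular curve of level $N\ge3$ and $E$ the universal curve. The components of $S^{an}$ are indexed by $j\in(\mathbb Z/N\mathbb Z)^*$, and each is uniformized by $B=\mathbb H$.

**Corollary 3.3.2** ([Sch], Thm. 3.8.3). *On each component, (3.2.1) descends to a closed form on $U_D^{an}$ that represents $(\mathrm{pol}_D^n)^{an}$. It is Scheider's form $p^D_n$.*

*Proof.* The first statement follows from Theorem 3.3.1. For the second we compare notation. Scheider uses a frame $e',f,g$ of $\mathcal L_1$ (he writes $e$ for $e'$), and his form is the sum in (3.2.1) with $e',f$ in place of $e,w$.

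His $f,g\in\mathcal H$ are dual to $\wp\,dz,\ dz$. The periods of $\wp\,dz$ are $\eta_1$ and, by Legendre's relation, $\tau\eta_1+2\pi i$. Hence $w=f$ and $\alpha=\eta_1f+g$.

To define $e'$, he uses the coordinates $(w,u)$ on $Y^\natural$ of [Kat], App. C. On $Y_1^\natural$ they restrict to $f,g$. The point $(w,u)$ is the bundle of the divisor $(w)-(0)$, with connection
$$d+\big(\zeta(z-w)-\zeta(z)+u\big)\,dz.$$
On the universal cover this bundle is generated by $\xi=1/J(z,-w)=z+O(z^2)$, and the rigidification takes $\xi$ to $1$. By definition, $e'$ is the restriction of $\xi$ to $\mathcal P_1=\mathcal L_1$.

Since $\partial_z\log J(z,-w)=\zeta(z-w)-\zeta(z)-\eta_1w$, we have $\nabla\xi=(\eta_1w+u)\,dz\otimes\xi$. Thus $e'$ is a lift of $1$ with $e'(0)=\mathbf 1$ and $\nabla e'=\alpha\,dz$ along the fibres. These conditions force $e'=e_0+z\alpha=e$. ∎

### 3.4 The specialization along torsion sections

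As an application we recover the Eisenstein series found in [Sch]. For an earlier computation of the de Rham Eisenstein classes, see [Ba-Ki].

Assume $(D,N)=1$, and let $a,b$ be integers not both divisible by $N$. On the component $j$, the torsion section $t_{a,b}:S\to U_D$ is given by $z=x\tau+y$, with $x=aj/N$ and $y=b/N$. The section $\mathbf 1$ splits $t_{a,b}^*\mathcal L_n$ as $\bigoplus_{k\le n}\mathrm{Sym}^k\mathcal H$. A superscript $(n)$ denotes the top component.

Let $\chi(m\tau+l)=\exp(2\pi i(my-lx))$. This is a nontrivial character of the lattice. The Eisenstein series $F^{(k)}_{x,y}(\tau)$, $k\ge2$, of [Ka], §3, are the finite Fourier transforms of the division values of $\wp^{(k-2)}$. Written as a generating series, their definition is
$$\begin{aligned}G_{x,y}(w)&:=\frac1{N^2}\sum_{0\le m,l<N}\chi(m\tau+l)\,\wp\Big(\frac{w+m\tau+l}N\Big)\\&=\frac1{w^2}+\sum_{n\ge0}(2\pi i)^{n+2}F^{(n+2)}_{x,y}\,\frac{w^n}{n!}.\end{aligned}$$
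Put ${}_DF^{(k)}_{x,y}=D^2F^{(k)}_{x,y}-D^{2-k}F^{(k)}_{Dx,Dy}$.

**Corollary 3.4.1.** *The class $(t_{a,b}^*\mathrm{pol}^n_D)^{(n)}\in H^1_{\mathrm{dR}}(S/\mathbb Q,\mathrm{Sym}^n\mathcal H)$ is represented by an algebraic form whose analytification is*
$$\frac{(-2\pi i)^{n+1}}{n!}\;{}_DF^{(n+2)}_{x,y}(\tau)\;d\tau\otimes w^n.$$

*Proof.* Put $K_{x,y}(w)=\exp(2\pi ixw)J(x\tau+y,w)$. Both $K_{x,y}$ and $G_{x,y}$ are multiplied by $\chi(\lambda)^{-1}$ under a lattice translation $w\mapsto w+\lambda$. Their poles lie on the lattice, with principal parts $w^{-1}$ and $w^{-2}$ at $0$. So $K_{x,y}'+G_{x,y}$ is entire and bounded, hence constant. It is zero because $\chi\ne1$.

Along $t_{a,b}$ we have $dz=x\,d\tau$. By Lemma 3.1.1,
$$\begin{aligned}t_{a,b}^*p_n&=-\frac{d\tau}{2\pi i}\;\partial_w\big(\exp(-2\pi ixw)\,s\big)\cdot\mathbf 1^{[n]}\\&=-\frac{d\tau}{2\pi i}\;\partial_w\big(D^2K_{x,y}(-w)-D\,K_{Dx,Dy}(-w/D)\big)\cdot\mathbf 1^{[n]}\\&=-\frac{d\tau}{2\pi i}\,\big(D^2G_{x,y}(-w)-G_{Dx,Dy}(-w/D)\big)\cdot\mathbf 1^{[n]}.\end{aligned}$$
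The term of degree $n$ in $w$ is the stated form. By Theorem 3.3.1 it is the analytification of $(t_{a,b}^*\theta_n)^{(n)}$, which represents the class. ∎

**Remark 3.4.2.** In the conventions of [Sch], Poincaré duality identifies $w$ with $dz$, and the Kodaira–Spencer isomorphism identifies $d\tau$ with $2\pi i\,(dz)^{\otimes2}$. The representative above is then the algebraic modular form
$$\frac{(-1)^{n+1}}{n!}\;{}_DF^{(n+2)}_{x,y}(\tau)\,(2\pi i\,dz)^{\otimes(n+2)}.$$
This is the formula of [Sch], Thms. 3.8.8 and 3.8.15. The latter displays the opposite sign for $n>0$, because the algebraic Eisenstein series of weight $\ne2$ used there are the negatives of the analytic ones (ibid., Rem. 3.8.13).
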